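# Convergence rates for inextensible plates: quantitative rigidity, finite elements and dimension reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a deformation of a convex sheet with bounded bending energy and stretching $\varepsilon$ lies within $C|\log\varepsilon|^{-\alpha}$ of an exact isometry with no larger bending energy. This gives an a priori error estimate for the discrete Kirchhoff approximation of single-layer and bilayer plates with the isometry constraint, without any regularity or uniqueness assumption. It also gives a rate in the Friesecke–James–Müller derivation of nonlinear plate theory. In both problems the logarithm is unavoidable: we construct a smooth load with a smooth, strictly stable minimizer for which no algebraic rate holds. When a stable equilibrium has a bounded Lagrange multiplier, we prove the optimal estimate $O(h)$ in $H^2$.

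## 1. Introduction

### 1.1 Previous results

Bartels, Deckelnick and Schneider [BDS] proved a quasi-optimal error estimate for the elastic flow of inextensible curves. Stable equilibria were treated in [BKS]. Both proofs restore the linearized constraint by correcting a derivative pointwise and integrating. For plates, where the constraint is $\nabla y^T\nabla y=I$, a corrected gradient is no longer a gradient, and this method fails.

The known results for plates are qualitative. Convergence, in the sense of $\Gamma$-convergence, is known for discrete Kirchhoff elements [B13, BBN, BP], for discontinuous Galerkin methods [BNN, BNY], and for the recent method of [KM]. The survey [B19] lists convergence rates as open. Bonito, Nochetto and Yang [BNY] call error estimates "a challenging and important endeavor" and consider them plausible near smooth solutions. The derivation of the model from three-dimensional elasticity [FJM02] also rests on compactness, and I know of no rate for it.

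Exact $H^2$ isometries are developable and can be approximated by smooth ones [K, P, H]. For approximate isometries, Conti and Dondl [CD] recently proved a logarithmic lower bound on the energy of a sheet clamped to a cone. Error estimates need a different statement: an exact isometry near a given approximate one, with no increase in energy. We prove this and derive the error estimates from it.

### 1.2 Setting

Let $\Omega\subset\mathbb R^2$ be bounded, open and convex. Put
$$\mathbb S=\{F\in\mathbb R^{3\times2}:F^TF=I\},\qquad n(F)=Fe_1\times Fe_2,\qquad \mathrm{II}(\theta)_{ij}=n(\theta)\cdot\partial_i\theta\,e_j .$$
An *isometry* is a map $u\in H^2(\Omega;\mathbb R^3)$ with $\nabla u\in\mathbb S$ a.e. Its second fundamental form $\mathrm{II}_u=\mathrm{II}(\nabla u)$ satisfies $D^2u=n(\nabla u)\otimes \mathrm{II}_u$. We write $\iota(x)=(x,0)$, $\|\cdot\|_p$ for $L^p$ norms, and $(\cdot,\cdot)$ for the $L^2$ product.

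Given a load $f\in L^2(\Omega;\mathbb R^3)$ and a Lipschitz spontaneous curvature $Z$, the plate energy is
$$E(u)=\int_\Omega \tfrac12|D^2u|^2-Z:\mathrm{II}_u-f\cdot u .$$
We consider two boundary conditions.

- *Free plate:* $\int f=0$, and $\mathcal A$ is the set of all isometries.
- *Cantilever:* $\Omega$ is a polygon, $\Gamma$ is one of its sides, and $\mathcal A$ consists of the isometries with $u=\iota$ and $\nabla u=\nabla\iota$ on $\Gamma$.

**The discrete problem.** Let $\Omega$ be a polygon, with shape-regular, quasi-uniform triangulations of mesh size $h$. The unknowns of the discrete Kirchhoff triangle are values and gradients at the vertices. We identify them with the corresponding function $w$ in the reduced Hsieh–Clough–Tocher space $V_h\subset H^2(\Omega;\mathbb R^3)$ [C]. On each edge $w$ is cubic and its normal derivative is affine. The discrete Kirchhoff gradient $\nabla_hw$ is then the piecewise quadratic Lagrange interpolant of $\nabla w$.

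Let $\mathcal A_h$ be the set of $w\in V_h$ that satisfy the boundary conditions and have $\nabla w\in\mathbb S$ at every vertex. Let $n_h$ be the piecewise affine interpolant of $n(\nabla w)$, and let $(H_h)_{ij}=n_h\cdot\partial_i\nabla_hw\,e_j$. Set
$$E_h(w)=\int_\Omega\tfrac12|\nabla\nabla_hw|^2-Z:H_h-f\cdot w .$$
Up to quadrature of the last two terms, this is the method of [B13, BP]. Both $E$ and $E_h$ have minimizers, by the direct method.

**The three-dimensional problem.** Let $W:\mathbb R^{3\times3}\to[0,\infty]$ be Borel, frame indifferent and $C^3$ near $SO(3)$, with $W(I)=0$ and $W\ge c\operatorname{dist}^2(\cdot,SO(3))$. For a free plate of thickness $t$, put $\nabla_t=(\partial_1,\partial_2,t^{-1}\partial_3)$ and
$$E^t(y)=\int_{\Omega\times(-\frac12,\frac12)}t^{-2}W(\nabla_ty)-f\cdot y,\qquad E^0(u)=\int_\Omega\tfrac1{24}Q_2(\mathrm{II}_u)-f\cdot u .$$
Here $y\in H^1$, $u$ is an isometry, $Q_3=D^2W(I)$, and $Q_2(X)=\min_{d\in\mathbb R^3}Q_3(X+d\otimes e_3)$.

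### 1.3 Results

There is an absolute constant $\alpha>0$ for which Theorems 1–3 hold. Other constants depend only on the data and the mesh regularity. The parameters $\varepsilon,h,t$ are sufficiently small.

**Theorem 1 (quantitative rigidity).** Let $y\in H^2(\Omega;\mathbb R^3)$ satisfy $\|D^2y\|_2\le M$ and $\|\operatorname{dist}(\nabla y,\mathbb S)\|_2\le\varepsilon$. Then there is an isometry $u$ with
$$\|D^2u\|_2\le\|D^2y\|_2,\qquad \|u-y\|_{H^1}\le C(\Omega,M)\,|\log\varepsilon|^{-\alpha}.$$

**Theorem 2 (finite element error).** For the free plate and the cantilever,
$$-C|\log h|^{-\alpha}\le\min_{\mathcal A_h}E_h-\min_{\mathcal A}E\le Ch^\alpha .$$
Every discrete minimizer $y_h$ is within $C|\log h|^{-\alpha}$ in $H^1$ of some $u\in\mathcal A$ with $E(u)\le\min E+C|\log h|^{-\alpha}$.

In particular, if $E-\min E\ge c\operatorname{dist}_{H^1}^2(\cdot,\operatorname{argmin}E)$ on $\mathcal A$, then $\operatorname{dist}_{H^1}(y_h,\operatorname{argmin}E)\le C|\log h|^{-\alpha/2}$.

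**Theorem 3 (modelling error).** For the free plate,
$$-C|\log t|^{-\alpha}\le\inf E^t-\min E^0\le Ct^\alpha .$$

**Theorem 4 (the logarithm is necessary).** Let $\Omega=(-6,6)\times(-1,1)$, $\Gamma=\{-6\}\times[-1,1]$ and $Z=0$. There are $f\in C^\infty(\overline\Omega)$ with $\int f=0$ and an isometry $y_0\in C^\infty(\overline\Omega)$, equal to $\iota$ near $\Gamma$, such that
$$E(y)\ge E(y_0)+\tfrac14\|D^2(y-y_0)\|_2^2\quad\text{for all isometries }y. \tag{1}$$
Thus $y_0$ is the unique minimizer of the cantilever problem. Nevertheless, for some $c>0$:

- (a) For both boundary conditions, $\min E_h\le\min E-c/|\log h|$, and every discrete minimizer satisfies $\|y_h-y_0\|_1\ge c/|\log h|$.
- (b) For $W=6\operatorname{dist}^2(\cdot,SO(3))$, which gives $E^0=E$, we have $\inf E^t\le\min E^0-c/|\log t|$.
- (c) The bound in Theorem 1 cannot be replaced by $o(1/|\log\varepsilon|)$.

So smoothness and stability of the solution do not imply an algebraic rate, in contrast with curves. A bounded Lagrange multiplier restores the optimal rate. Let $H^2_\Gamma=\{v\in H^2: v=0,\ \nabla v=0\text{ on }\Gamma\}$, and let $I_h$ be nodal interpolation onto $V_h$.

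**Theorem 5 (optimal order).** Consider the cantilever with $Z=0$. Suppose that $y\in\mathcal A\cap H^3$ and a symmetric $S\in L^\infty(\Omega;\mathbb R^{2\times2})$ satisfy
$$(D^2y,D^2v)+(S,\nabla y^T\nabla v)=(f,v)\quad\text{for all }v\in H^2_\Gamma. \tag{2}$$
Suppose also that $\|D^2v\|_2^2+(S,\nabla v^T\nabla v)>0$ for every nonzero $v\in H_\Gamma^2$ with $\operatorname{sym}(\nabla y^T\nabla v)=0$. Then there is $r>0$ such that every $w\in\mathcal A_h$ with $\|w-y\|_{H^2}\le r$ and $E_h(w)\le E_h(I_hy)$ satisfies
$$\|w-y\|_{H^2}\le Ch,\qquad |E_h(w)-E(y)|\le Ch^2 .$$
In particular, $E_h$ has a local minimizer with these properties.

**Scope.** The proof gives an explicit but very small $\alpha$. Theorems 2–4 show that the worst-case energy error lies between two powers of the logarithm, but they do not determine the best power. Nonconvex domains and other boundary conditions are not treated.

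## 2. The main proposition

For a convex open set $P\subset\Omega$, let $\|\Phi\|_{\rm Lip}=\|\Phi\|_\infty+\|\nabla\Phi\|_\infty$ and
$$[X]_P=\sup\Big\{\int_PX:\Phi\ :\ \|\Phi\|_{\rm Lip}\le1\Big\}.$$

An isometry $u$ is *piecewise conical of complexity $L$* if at most $L$ disjoint chords cut $\Omega$ into cells with the following properties. On each cell $u$ is smooth, $|D^2u|+|D^3u|\le L$, and one of these holds:

- $\mathrm{II}_u=0$;
- the cell is the intersection of $\Omega$ with a strip with unit normal $e$, and $\mathrm{II}_u=c\,e\otimes e$;
- the cell is the intersection of $\Omega$ with a sector with vertex $O\notin\overline\Omega$, and $\mathrm{II}_u=c\,D^2|x-O|$.

Here $c$ is a constant depending on the cell. In the last two cases the cell is a union of chords, the *rulings*, along which $\nabla u$ is constant.

Let $Q(X)=X:\mathbf QX$, with $\mathbf Q$ self-adjoint, be a quadratic form on $\mathbb R^{2\times2}$. Assume it depends only on $\operatorname{sym}X$ and is positive definite on symmetric matrices.

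**Proposition 6.** There is an absolute constant $K$ with the following property. Let $0<\rho\le\rho_0(\Omega,M,Q)$ and $\varepsilon=\exp(-\rho^{-K})$. Suppose $y\in H^1(\Omega;\mathbb R^3)$, $\theta\in H^1(\Omega;\mathbb R^{3\times2})$ and $H\in L^2(\Omega;\mathbb R^{2\times2})$ satisfy
$$\|\theta\|_\infty+\|\nabla\theta\|_2+\|H\|_2\le M,$$
$$\|\nabla y-\theta\|_2+\|\operatorname{dist}(\theta,\mathbb S)\|_2+[H-\mathrm{II}(\theta)]_\Omega\le\varepsilon .$$
Then there is a piecewise conical isometry $u$ of complexity $\rho^{-K}$ with
$$\int_\Omega Q(\mathrm{II}_u)\le\int_\Omega Q(H),\qquad \|u-y\|_{H^1}+[\mathrm{II}_u-H]_\Omega\le C\rho^{1/3}.$$
In the cantilever setting, if $y=\iota$ and $\theta=\nabla\iota$ on $\Gamma$, then $u$ can be chosen in $\mathcal A$.

The proof mollifies $y$ so that its gradient sweeps out little area. Level curves of the gradient then determine approximate rulings. We project $H$ onto the second fundamental forms compatible with these rulings and integrate.

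We often use that the points of a convex set $P\subset\Omega$ within distance $b$ of $\partial P$ have area $\lesssim b$, uniformly in $P$.

**Lemma 7.** Let $P\subset\Omega$ be convex and open, $\|X\|_{L^2(P)}\lesssim1$, and $0<s\le1$.

(i) If $|\int_PX:\Phi|\lesssim s\|\Phi\|_{\rm Lip}$ for all $\Phi$ vanishing on $\partial P$, then $[X]_P\lesssim s^{1/3}$. In particular, $[X]_{P'}\lesssim[X]_P^{1/3}$ for convex $P'\subset P$.

(ii) If $\theta,\theta'$ are bounded in $H^1\cap L^\infty(P)$, then $[\mathrm{II}(\theta)-\mathrm{II}(\theta')]_P\lesssim\|\theta-\theta'\|_{L^2(P)}^{1/3}$.

*Proof.* For (i), multiply a test function by $\min(1,\operatorname{dist}(\cdot,\partial P)/b)$. This gives $[X]_P\lesssim s/b+b^{1/2}$. Take $b=s^{2/3}$.

For (ii), the difference is $(n(\theta)-n(\theta'))\cdot\nabla\theta+n(\theta')\cdot\nabla(\theta-\theta')$. Integrate the second term by parts and apply (i). ∎

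## 3. Proof of Proposition 6

In the cantilever case, attach a thin open triangle $\Delta$ to $\Omega$ along $\Gamma$, keeping the domain convex. Extend $y,\theta,H$ by $\iota,\nabla\iota,0$. We work on the enlarged domain, again called $\Omega$, and restrict at the end.

Choose the origin and $r_0>0$ so that $B_{r_0}(0)\subset\Omega$, and $B_{r_0}(0)\subset\Delta$ in the cantilever case. Put $D_j=(1-j\rho)\Omega$. Then $\operatorname{dist}(D_{j+1},\partial D_j)\ge r_0\rho$. Set
$$\sigma=\rho^{28},\qquad\tau=\sigma^{18},\qquad\eta=\tau^{81},$$
and define $K$ by $\rho^K=\eta^4$, so that $|\log\varepsilon|=\eta^{-4}$. Implicit constants are independent of $\rho$. We write $\varphi_\delta$ for a standard mollifier supported in $B_\delta$.

### Step 1. A mollification whose gradient has small area

We select a scale by averaging over $|\log\varepsilon|$ dyadic scales. Such averaging is also used in [CD] to control the curvature created by mollification.

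By Plancherel's theorem, $\int_0^\infty\delta^2\|\nabla(g*\varphi_\delta)\|_2^2\,d\delta/\delta\lesssim\|g\|_2^2$. Taking $g=1_\Omega\nabla\theta$, we find $\delta\in[\varepsilon^{1/2},\varepsilon^{1/4}]$ with
$$\|D^2(\theta*\varphi_\delta)\|_{L^2(D_1)}\lesssim\eta^2/\delta .$$
Note that $\delta$ is smaller than any fixed power of $\rho$. Put $z=y*\varphi_\delta$, $F=\nabla z$ and $G=F^TF-I$. Since $\|\nabla y-\theta\|_2\le\delta^2$, we have on $D_1$
$$\|F\|_\infty+\|\nabla F\|_2\lesssim1,\qquad\|F-\theta\|_2+\|G\|_2\lesssim\delta,\qquad\|D^2F\|_2\lesssim\eta^2/\delta .$$
By Lemma 7,
$$[H-\mathrm{II}(F)]_P\le\tau\quad\text{for every convex }P\subset D_1. \tag{3}$$

We also have $\|G\|_1\lesssim\delta^2$. Indeed, $\|\theta^T\theta-I\|_1\lesssim\delta^2$. Moreover, $(\theta^T\theta)*\varphi_\delta-(\theta*\varphi_\delta)^T(\theta*\varphi_\delta)$ is an average of products of two increments of $\theta$ over distances at most $2\delta$, so its $L^1$ norm is $\lesssim\delta^2$.

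Ladyzhenskaya's inequality gives $\|\nabla F\|_4^2\lesssim\eta^2/\delta$, hence $\|G\|_{H^2}\lesssim\eta^2/\delta$. Interpolation and Agmon's inequality yield
$$\|\nabla G\|_2+\|G\|_\infty\lesssim\|G\|_2^{1/2}\|G\|_{H^2}^{1/2}\lesssim\eta. \tag{4}$$

Consider Gauss's identity
$$\kappa:=\partial_{11}z\cdot\partial_{22}z-|\partial_{12}z|^2=\partial_{12}G_{12}-\tfrac12\partial_{22}G_{11}-\tfrac12\partial_{11}G_{22}.$$
The first expression gives $\|\nabla\kappa\|_1\lesssim\eta^2/\delta$. Comparing $\kappa$ with $\kappa*\varphi_s$ for $s=\delta/\eta$, we get
$$\|\kappa\|_{L^1(D_2)}\lesssim s\|\nabla\kappa\|_1+s^{-2}\|G\|_1\lesssim\eta .$$

The tangential part of $D^2z$ is $O(|\nabla G|)$, by the formula for the Christoffel symbols. So the Jacobian $J=|\partial_1F\wedge\partial_2F|$ of the map $F:D_2\to\mathbb R^6$ satisfies $J\lesssim|\kappa|+|\nabla G||\nabla F|$. Therefore
$$\int_{D_2}J\lesssim\eta. \tag{5}$$

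### Step 2. Approximate rulings

Write $D=D_2$.

**Lemma 8.** There are a set $\mathcal G\subset D$ with $|D\setminus\mathcal G|\lesssim\tau$ and a family $\mathcal L$ of lines such that:

- (a) If $x,x'\in\mathcal G$ and $|F(x)-F(x')|\ge10\tau$, then some $\ell\in\mathcal L$ separates $x$ from $x'$.
- (b) For each $\ell\in\mathcal L$ there is $F_\ell\in F(D)$ with $\int_{\ell\cap D_3}|F-F_\ell|\,ds\lesssim\tau$.
- (c) Two lines of $\mathcal L$ that meet in $D_3$ make an angle $\lesssim\tau$.
- (d) In the cantilever case, no line of $\mathcal L$ meets $(1-5\rho)\Delta$.

*Proof.* A *cut* is a connected, embedded smooth curve without endpoints that is relatively closed in $D$. By the Jordan curve theorem it divides $D$ into two sides. We use the following fact.

**(T)** *If two cuts are disjoint, then some side of the first is disjoint from some side of the second.*

Indeed, the second cut lies in one side of the first, and the other side is connected and misses the second cut. In particular, if disjoint cuts all separate $x$ from $x'$, their sides containing $x$ are nested.

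*Good points.* Let $r=\tau^2$. Let $\mathcal G$ be the set of $x$ with $B_{2r}(x)\subset D$ and $|F-F(x)|\le\tau$ on $\partial B_r(x)$. We have
$$\sup_{\partial B_r(x)}|F-F(x)|\le|F(x+re_1)-F(x)|+\int_{\partial B_r(x)}|\nabla F| .$$
The right side has integral $\lesssim r$ in $x$. Hence $|D\setminus\mathcal G|\lesssim\tau$.

Fix $x,x'$ as in (a). We construct one line for this pair, and let $\mathcal L$ consist of all lines so obtained.

*Level curves.* After exchanging the points if necessary, some entry $p=\partial_iz^k$ of $F$ satisfies $p(x')-p(x)>4\tau$. Let $\partial_{\rm tan}$ denote the derivative along a level curve of $p$. Then $|\nabla p||\partial_{\rm tan}F|\le J$. By the coarea formula and (5),
$$\int_{\mathbb R}\int_{\{p=s\}\cap D}|\partial_{\rm tan}F|\,d\mathcal H^1\,ds\lesssim\eta .$$

Let $N=\lceil\tau^{-36}\rceil$, and split $(p(x)+\tau,p(x)+3\tau)$ into $2N$ equal intervals. In every second interval choose a regular value $s_j$ with
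$$\int_{\{p=s_j\}\cap D}|\partial_{\rm tan}F|\lesssim\eta N/\tau\lesssim\tau^{44}. \tag{6}$$
Any two of these $N$ values differ by $\gtrsim\tau^{37}$.

We have $p<s_j$ on $\partial B_r(x)$ and $p>s_j$ on $\partial B_r(x')$. The two circles, and hence the two discs, are disjoint. A generic path between the circles crosses $\{p=s_j\}$ an odd number of times. So some component $\gamma_j$ of this level set is a cut separating the circles. It cannot lie inside either disc, so it separates the discs.

Let $U_j\supset B_r(x)$ and $V_j\supset B_r(x')$ be the sides of $\gamma_j$. By (T), we may relabel so that $U_1\subset\dots\subset U_N$. The bands $V_j\cap U_{j+1}$ are disjoint. One of them, $\Sigma$, therefore satisfies
$$\int_\Sigma(1+|\nabla F|)\lesssim\tau^{36}.$$
For this $j$, write $U=U_j$, $V=V_{j+1}$, $\gamma=\gamma_j$ and $\gamma'=\gamma_{j+1}$.

*The band is nearly straight.* Let $T_\xi=z(\xi)+F(\xi)(\,\cdot-\xi)$ be the tangent map at $\xi$. Its derivative as $\xi$ moves along a curve is $\partial_{\rm tan}F(\xi)(\,\cdot-\xi)$. By (6), $T_\xi$ stays within $C\tau^{44}$ in $C^1(D)$ of a fixed tangent map $T$ for $\xi\in\gamma$. The same holds on $\gamma'$ with a tangent map $T'$.

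Let $a$ be the $k$-th component of $T-T'$. This function is affine, and $|\nabla a|\ge|s_j-s_{j+1}|\gtrsim\tau^{37}$. Put
$$\ell=\{a=0\},\qquad\Pi^\pm=\{\pm a>0\}\cap D .$$

For $\xi,\xi'\in D$, let $m(\xi,\xi')=\int_{[\xi,\xi']\cap\Sigma}(1+|\nabla F|)\,ds$. Parametrize the segment and change variables in the endpoint whose weight is at least $1/2$. This gives
$$\iint_{D\times D}m\lesssim\int_\Sigma(1+|\nabla F|)\lesssim\tau^{36}.$$

If $\xi\in U$ and $\xi'\in V$, then $[\xi,\xi']$ contains a segment from some $\zeta\in\gamma$ to some $\zeta'\in\gamma'$ with interior in $\Sigma$. By Taylor's formula, $|T_\zeta(\zeta)-T_{\zeta'}(\zeta)|\le m(\xi,\xi')^2$. Hence
$$\min_{[\xi,\xi']}|a|\le m(\xi,\xi')^2+C\tau^{44}.$$

Suppose in addition that $\xi,\xi'$ both lie in $\Pi^+_0=\Pi^+\cap\{\operatorname{dist}(\cdot,\ell)\ge\tau^6\}$. Then the left side is $\gtrsim\tau^{43}$, so $m\gtrsim\tau^{22}$. It follows that $|U\cap\Pi_0^+|\,|V\cap\Pi_0^+|\lesssim\tau^{14}$. Thus one of $U\cap\Pi^+$ and $V\cap\Pi^+$ has area $\lesssim\tau^6$. The same holds in $\Pi^-$.

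Both $U$ and $V$ have area at least $\pi\tau^4$, so neither is the small set on both sides. After exchanging the names of $\Pi^\pm$ if necessary, we obtain
$$|U\,\triangle\,\Pi^+|+|V\,\triangle\,\Pi^-|\lesssim\tau^6. \tag{7}$$

*Proof of (a).* If $x\notin\Pi^+$, then half of $B_r(x)$ lies in $U\setminus\Pi^+$, contradicting (7). Similarly $x'\in\Pi^-$.

*Proof of (b).* Let $F_\ell=\nabla T$. For $\xi\in\ell\cap D_3$, consider the segment normal to $\ell$ with centre $\xi$ and length $2\tau^2$. If it misses $\gamma$, half of it lies in $U\triangle\Pi^+$. By (7), such $\xi$ form a set of length $\lesssim\tau^4$. For all other $\xi$, $|F(\xi)-F_\ell|$ is at most $C\tau^{44}$ plus the integral of $|\nabla F|$ over the segment. Integrate in $\xi$ and use Cauchy–Schwarz on a strip of area $\lesssim\tau^2$.

*Proof of (c).* Suppose $\ell$ and $\tilde\ell$ meet in $D_3$ at an angle greater than $\tau$. Each of the four quadrants then has area $\gtrsim\tau\rho^2\gg\tau^6$ in $D$. By (7), each of $U,V$ meets each of $\tilde U,\tilde V$. By (T), $\tilde\gamma$ meets both $\gamma$ and $\gamma'$. So $p$ oscillates by $\gtrsim\tau^{37}$ on $\tilde\gamma$, which contradicts (6) for $\tilde\gamma$.

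*Proof of (d).* If $\xi\in\ell\cap(1-5\rho)\Delta$, then $F$ is constant on $B_{r_0\rho}(\xi)$. By (7), this disc meets $U$ and $V$, hence also $\gamma$ and $\gamma'$. This contradicts $s_j\ne s_{j+1}$. ∎

### Step 3. An exactly developable second fundamental form

*Cells.* Define the distance between two lines as $\min_\pm\sup_\Omega|a_\ell\pm a_{\ell'}|$, where $a_\ell$ is a signed distance function of $\ell$. Among the lines of $\mathcal L$ that meet $D_4$, choose a maximal family $\mathcal L'$ with mutual distances greater than $C_1\tau$. It is finite. By (c), its lines are disjoint in $D_3$ if $C_1$ is large.

Split $\mathcal L'$ into $O(\sigma^{-2})$ classes of diameter at most $\sigma$. In each class fix a line $\ell_0$ and a normal segment of length $r_0\rho$ centred at a point of $\ell_0\cap D_4$. Every line at distance $\lesssim\sigma/\rho$ from $\ell_0$ crosses this segment. By (T), applied in $D_3$, such lines of $\mathcal L'$ are linearly ordered.

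Keep the first and the last line of each class. The kept lines cut $D_3$ into $O(\sigma^{-2})$ open convex cells. Call a cell *flat* if it meets no line of $\mathcal L'$, and *thin* otherwise.

A thin cell $P$ lies in the region between the first and last lines of some class. This region is within distance $\sigma$ of the corresponding $\ell_0$. Any kept line meeting the region has its whole chord in it, and this chord has length $\gtrsim\rho$. So the line is at distance $\lesssim\sigma/\rho$ from $\ell_0$. Consequently $P$ is the region between two consecutive kept lines $\ell^-,\ell^+$. In suitable Cartesian coordinates,
$$P=D_3\cap\{0<x_2<g(x_1)\},\qquad g\text{ affine},\qquad|g|+|g'|\lesssim\sigma':=\sigma/\rho .$$

If $g'=0$, put $B_P=e_2\otimes e_2$. Otherwise $\ell^-$ and $\ell^+$ meet at a point $O\notin D_3$, and we put $B_P=\operatorname{dist}(O,D_4)\,D^2|x-O|$. In both cases $B_P$ is a Hessian with zero determinant, and along $\ell^\pm$ it annihilates the tangent vector. On $D_4$,
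$$\rho\lesssim|B_P|\le1,\qquad|\nabla B_P|\lesssim\rho^{-1}. \tag{8}$$

*An estimate on thin cells.* Call a thin cell *active* if $|P\cap D_5|\ge\sigma^4$. For an active cell, project $P\cap D_5$ to the $x_1$-axis and extend the resulting interval by $r_0\rho/2$ at both ends. Call the extended interval $I_P$. The region between $\ell^-$ and $\ell^+$ over $I_P$ lies in $D_4$, so $g>0$ on $I_P$.

Write $F^\pm=F_{\ell^\pm}$ and
$$\omega(s)=|F(s,0)-F^-|+\int_0^{g(s)}|\nabla F(s,x_2)|\,dx_2,\qquad m_P=\tau+\int_P|\nabla F| .$$
Then $|F-F^-|\le\omega(x_1)$ in this region, and $\int_{I_P}\omega\lesssim m_P$ by (b). Averaging over $I_P$ and using (b) on $\ell^+$ gives $|F^+-F^-|\lesssim m_P/\rho$.

In each of the two added intervals choose a point with $\omega\lesssim m_P/\rho$. Let $I^*$ be the interval between these points, and let $P^*=\{x_1\in I^*,\ 0<x_2<g(x_1)\}$. Then $P\cap D_5\subset P^*\subset P\cap D_4$.

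We claim that if $\|\Psi\|_{\rm Lip}\le1$ on $P^*$ and $\int_{P^*}B_P:\Psi=0$, then
$$\Big|\int_{P^*}\mathrm{II}(F):\Psi\Big|\lesssim\frac\sigma{\rho^2}\int_P\big(|\nabla F|+|\nabla F|^2\big)+\tau^{1/2}. \tag{9}$$

Put $\psi(s)=\Psi(s,0)$. On $P^*$ we have $B_P=|B_P|(e_2\otimes e_2+O(\sigma'))$. By homogeneity, $\int_0^{g(s)}|B_P|\,dx_2$ is independent of $s$. The orthogonality assumption therefore gives
$$\Big|\int_{I^*}\psi_{22}\Big|\lesssim\sigma' .$$

In the integral in (9), replacing $\Psi$ by $\psi(x_1)$ costs $\lesssim\sigma'm_P$. Replacing $n(F)$ by $n(F^-)$ costs at most a constant times
$$\int_{P^*}\omega\,|\nabla F|\lesssim\tau^{1/2}+\sigma'\int_P|\nabla F|^2 .$$
It remains to bound $\int_{P^*}\psi_{ij}(x_1)\,\partial_{ij}z$.

If one index is 1, write the derivative as $\partial_1$ of a column of $F-F^-$ and integrate by parts. The interior term and the term on $\ell^+$ are $\lesssim\sigma'\int\omega$. The two end terms are $\lesssim\sigma'm_P/\rho$.

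If $i=j=2$, integration in $x_2$ and (b) give $(F^+-F^-)e_2\int_{I^*}\psi_{22}+O(\tau)$. This is $O(\sigma'm_P/\rho+\tau)$, which proves (9).

*Projection.* For an active cell, let $c_P$ minimize $c\mapsto\int_{P^*}Q(H-cB_P)$. On $D_5$, define $A=c_PB_P$ in active cells and $A=0$ elsewhere. By orthogonality and (8),
$$\int_{D_5}Q(A)\le\sum_P\int_{P^*}Q(H)\le\int_\Omega Q(H),\qquad|c_P|\lesssim\rho^{-1}\sigma^{-2}. \tag{10}$$

Let $\Phi$ vanish outside $D_5$, with $\|\Phi\|_{\rm Lip}\le1$. We estimate $\int(H-A):\Phi$ for each type of cell.

*Active cells.* Choose $\beta$ so that $\Psi=\Phi-\beta\,\mathbf QB_P$ satisfies $\int_{P^*}B_P:\Psi=0$. By (8), $|\beta|\lesssim\rho^{-1}$ and $\|\Psi\|_{\rm Lip}\lesssim\rho^{-2}$. The two orthogonality relations give
$$\int_{P^*}(H-c_PB_P):\Phi=\int_{P^*}(H-c_PB_P):\Psi=\int_{P^*}H:\Psi .$$
By (3) and (9), the sum over active cells is $\lesssim\sigma\rho^{-4}+\rho^{-2}\sigma^{-2}\tau^{1/2}$.

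*Other thin cells.* Their total area in $D_5$ is $\lesssim\sigma^2$, so they contribute $\lesssim\sigma$.

*Flat cells.* Let $P'=P\cap D_4$. A line of $\mathcal L$ meeting $P'$ is within $C_1\tau$ of a line of $\mathcal L'$, and that line misses $P$. So no line of $\mathcal L$ meets the convex set $\{x\in P':\operatorname{dist}(x,\partial P')>C_1\tau\}$. By (a), $F$ oscillates by at most $10\tau$ on the points of $\mathcal G$ in this set. Hence $F$ is within $C\tau^{1/2}$ of a bounded constant in $L^2(P')$. By Lemma 7(ii) and (3), $[H]_{P'}\lesssim\tau^{1/6}$. The flat cells therefore contribute $\lesssim\sigma^{-2}\tau^{1/6}=\sigma$.

The total is $\lesssim\sigma\rho^{-4}=\rho^{24}$. By Lemma 7(i) and (3),
$$[\mathrm{II}(F)-A]_{D_5}\lesssim\rho^8. \tag{11}$$

### Step 4. Integration

On each cell, $A$ satisfies the Gauss and Codazzi equations for the Euclidean metric. By Bonnet's theorem it is the second fundamental form of a smooth isometry there. The gradient of this isometry is constant along each bounding chord. The adjacency graph of the cells is a tree, so the pieces can be joined by rigid motions. We obtain an isometry $u_0\in W^{2,\infty}(D_5)$ with $\mathrm{II}_{u_0}=A$.

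Consider the frames $R=(F\,|\,n(F))$ and $R_0=(\nabla u_0\,|\,n(\nabla u_0))$. Put $\Xi_i(X)=\sum_{j=1}^2X_{ij}(e_3\otimes e_j-e_j\otimes e_3)$. The Gauss–Weingarten equations read
$$\partial_iR_0=R_0\,\Xi_i(A),\qquad R^T\partial_iR=\Xi_i(\mathrm{II}(F))+O(|\nabla G|),$$
and $R^TR=I+O(|G|)$. Let $Y=RR_0^T$ and $X=\mathrm{II}(F)-A$. By (4),
$$\|\partial_iY-R\,\Xi_i(X)R_0^T\|_{L^2(D_5)}\lesssim\eta .$$

Any $\Phi\in H^1(D_5)$ can be extended and then mollified at scale $\rho^4$. This changes it by $\lesssim\rho^4\|\Phi\|_{H^1}$ in $L^2$, and the result has Lipschitz norm $\lesssim\rho^{-4}\|\Phi\|_{H^1}$. Since $\|X\|_2\lesssim1$, (11) gives $|\int_{D_5}X:\Phi|\lesssim\rho^4\|\Phi\|_{H^1}$. Both frames are bounded in $H^1\cap L^\infty$. Hence
$$\Big|\int_{D_5}\psi\,\nabla Y\Big|\lesssim\rho^4\|\psi\|_{\rm Lip}$$
for scalar $\psi$.

Taking translates of $\varphi_{r_0\rho}$ for $\psi$ shows that $|\nabla(Y*\varphi_{r_0\rho})|\lesssim\rho$ on $D_6$. Also $\|Y-Y*\varphi_{r_0\rho}\|_{L^2(D_6)}\lesssim\rho$. So $Y$ is within $C\rho$ of a constant in $L^2(D_6)$, and by (4) this constant can be taken in $SO(3)$. After rotating $u_0$,
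$$\|\nabla u_0-\theta\|_{L^2(D_6)}\lesssim\rho .$$

Let $\lambda=1-6\rho$ and $u(x)=\lambda^{-1}u_0(\lambda x)$. By scaling and (10),
$$\int_\Omega Q(\mathrm{II}_u)=\int_{D_6}Q(A)\le\int_\Omega Q(H).$$
Since $\|\theta(\lambda\,\cdot)-\theta\|_2\lesssim\rho$, we have $\|\nabla u-\theta\|_2\lesssim\rho$. After a translation, $\|u-y\|_{H^1}\lesssim\rho$.

In the cantilever case, (d) shows that no thin cell meets $\lambda\Delta$. So $u$ is affine on $\Delta$, where it is within $C\rho$ of $\iota$. A rigid motion within $C\rho$ of the identity makes $u=\iota$ on $\Delta$.

Lemma 7(ii) now gives $[\mathrm{II}_u-H]_\Omega\lesssim\rho^{1/3}$ on the original domain. There are $O(\sigma^{-2})$ chords, and (8) and (10) bound the derivatives on each cell. So $u$ is piecewise conical of complexity $\rho^{-K}$. ∎

## 4. Proofs of Theorems 1–3

Take $\alpha=1/(24K)$.

### Proof of Theorem 1

Let $\theta$ be the nearest-point projection of $\nabla y$ onto the matrices of operator norm at most one, and let $H=\mathrm{II}(\theta)$. Then $|\theta-\nabla y|\le\operatorname{dist}(\nabla y,\mathbb S)$ and $|H|\le|\nabla\theta|\le|D^2y|$. Apply Proposition 6 with $Q(X)=|\operatorname{sym}X|^2$ and $\rho=|\log(3\varepsilon)|^{-1/K}$. ∎

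### Finite element facts

We use the following standard properties; see [B13, C]. On each triangle $T$,
$$\|\nabla\nabla_hw\|_{L^2(T)}\simeq\|D^2w\|_{L^2(T)},\qquad\nabla_hw=\nabla w\ \text{ on }\partial T .$$
Hence $\|\nabla_hw-\nabla w\|_2\lesssim h\|\nabla\nabla_hw\|_2$. Also $\nabla\nabla_hw-D^2w$ has mean zero on each triangle. For $X\in H^1$ this implies
$$|(X,\nabla\nabla_hw-D^2w)|\lesssim h\|\nabla X\|_2\,\|\nabla\nabla_hw-D^2w\|_2. \tag{12}$$

The operator $I_h$ reproduces quadratics and satisfies the usual interpolation estimates. In particular, for $k=1,2$ and $p=2,\infty$,
$$\|\nabla\nabla_hI_hv\|_{L^\infty(T)}\lesssim h^{k-2}\|D^kv\|_{L^\infty(T)},\qquad\|\nabla\nabla_hI_hv-D^2v\|_{L^p(T)}\lesssim h\|D^3v\|_{L^p(T)}. \tag{13}$$

### Proof of Theorem 2

*Lower bound.* Let $w\in\mathcal A_h$ and $\theta=\nabla_hw$. The oscillation of $\theta$ on a triangle $T$ is $\lesssim\|\nabla\theta\|_{L^2(T)}$, and its vertex values lie in $\mathbb S$. Hence $\|\nabla w\|_2\lesssim1+h\|\nabla\theta\|_2$. Since $|n_h|\le1$, we also have $|H_h|\le|\nabla\theta|$. By Poincaré's inequality,
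$$E_h(w)\ge\tfrac14\|\nabla\theta\|_2^2-C .$$

For a minimizer $w=y_h$, comparison with $\iota$ gives $\|\nabla\theta\|_2\lesssim1$. It follows that $\|\theta\|_\infty\lesssim1$ and
$$\|\nabla y_h-\theta\|_2+\|\operatorname{dist}(\theta,\mathbb S)\|_2+\|n_h-n(\theta)\|_2\lesssim h .$$
In particular, $\|H_h-\mathrm{II}(\theta)\|_1\lesssim h$.

Apply Proposition 6 with $H=H_h$, $Q(X)=|\operatorname{sym}X|^2$ and $\varepsilon=Ch$. It yields $u\in\mathcal A$ with
$$\|u-y_h\|_{H^1}\lesssim|\log h|^{-1/(3K)},\qquad E(u)\le E_h(y_h)+C|\log h|^{-1/(3K)}.$$

*Upper bound.* For a minimizer $y$ of $E$, the triple $(y,\nabla y,\mathrm{II}_y)$ satisfies the hypotheses of Proposition 6 for every $\rho$. We obtain a piecewise conical $u\in\mathcal A$ with $E(u)\le\min E+C\rho^{1/3}$. Clearly $I_hu\in\mathcal A_h$.

The triangles meeting the chords have total area $\lesssim h\rho^{-K}$. Use the first estimate in (13) on these triangles and the second on the others. This gives
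$$\|\nabla\nabla_hI_hu-D^2u\|_2\lesssim h^{1/2}\rho^{-2K}.$$
Moreover, $\|I_hu-u\|_\infty+\|n_h-n(\nabla u)\|_\infty\lesssim h\rho^{-K}$. With $\rho=h^{1/(8K)}$,
$$\min E_h\le E_h(I_hu)\le E(u)+Ch^{1/4}\le\min E+Ch^\alpha .$$
Together, the two parts prove all assertions. ∎

### Proof of Theorem 3

*Lower bound.* We make the argument of [FJM02] quantitative. It suffices to consider $y$ with $E^t(y)\le C$. Coercivity and Poincaré's inequality give $\|\operatorname{dist}(\nabla_ty,SO(3))\|_2\lesssim t$.

By [FJM06, Theorem 6], this bound implies that there are $R:\Omega\to SO(3)$ and $\tilde R\in H^1(\Omega;\mathbb R^{3\times3})$ with
$$\|\nabla_ty-R\|_2+\|R-\tilde R\|_2\lesssim t,\qquad\|\tilde R\|_\infty+\|\nabla\tilde R\|_2\lesssim1 .$$
Let $\theta$ be the first two columns of $\tilde R$. Put
$$\bar y=\int y\,dx_3,\qquad b=\frac{12}t\int x_3\,y\,dx_3=12\int\Big(\frac18-\frac{x_3^2}2\Big)\frac{\partial_3y}t\,dx_3 .$$
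Then
$$\|\nabla\bar y-\theta\|_2+\|\operatorname{dist}(\theta,\mathbb S)\|_2+\|b-n(\theta)\|_2\lesssim t .$$

The strain $G=(R^T\nabla_ty-I)/t$ is bounded in $L^2$, and hence so is $\partial_ib=12R\int x_3Ge_i\,dx_3$. Let $\hat G=G\,1_{\{|G|\le t^{-1/2}\}}$, so that $\|G-\hat G\|_1\lesssim t^{1/2}$. For $i,j\le2$, define $H_{ij}=-12\int x_3\hat G_{ji}\,dx_3$.

Since $\mathrm{II}(\theta)_{ij}=-\theta e_j\cdot\partial_in(\theta)$, we have
$$\big\|H_{ij}-\mathrm{II}(\theta)_{ij}+\theta e_j\cdot\partial_i(b-n(\theta))\big\|_1\lesssim t^{1/2}.$$
Integration by parts and Lemma 7(i) give $[H-\mathrm{II}(\theta)]_\Omega\lesssim t^{1/6}$.

By Taylor expansion,
$$t^{-2}W(\nabla_ty)\ge\tfrac12Q_3(\hat G)-Ct^{1/2}|\hat G|^2 .$$
Now $Q_3(\hat G)$ dominates $Q_2$ of the upper left $2\times2$ block. Projecting this block onto multiples of $x_3$ yields
$$E^t(y)\ge\int_\Omega\Big(\tfrac1{24}Q_2(H)-f\cdot\bar y\Big)-Ct^{1/2}.$$
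Proposition 6, applied to $(\bar y,\theta,H)$ with $Q=Q_2$ and $\varepsilon=Ct^{1/6}$, proves the lower bound.

*Upper bound.* Apply Proposition 6 to a minimizer of $E^0$, with $Q=Q_2$ and $\rho=t^{1/(8K)}$. We get a piecewise conical $u$ with $E^0(u)\le\min E^0+Ct^\alpha$. Let $n=n(\nabla u)$ and $R_0=(\nabla u\,|\,n)$.

Let $d_0$ minimize $Q_3(-\mathrm{II}_u+R_0^Td_0\otimes e_3)$ pointwise, and extend it by zero. Since $R_0^Td_0$ is linear in $\mathrm{II}_u$, we have $\|d_0\|_\infty\lesssim\rho^{-K}$ and $\|d_0\|_{BV}\lesssim\rho^{-2K}$. Thus $d=d_0*\varphi_{\sqrt t}$ satisfies
$$\|d-d_0\|_1\lesssim t^{1/2}\rho^{-2K},\qquad\|\nabla d\|_\infty\lesssim t^{-1/2}\rho^{-K}.$$

For $y=u+tx_3n+\frac12t^2x_3^2d$, we compute
$$R_0^T\nabla_ty=I+tx_3(-\mathrm{II}_u+R_0^Td\otimes e_3)+O(t^{3/2}\rho^{-K}).$$
Taylor expansion gives $E^t(y)\le E^0(u)+Ct^{1/2}\rho^{-3K}=E^0(u)+Ct^{1/8}$. ∎

## 5. Proof of Theorem 4

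A developable cone of amplitude $a$, smoothed at scale $h$, has bending energy of order $a^2|\log h|$; see [CD] and the references there. We construct a load that does work of order $a$ on such a cone, but only second-order work on $H^2$ isometries.

### The load

Choose the following functions:

- $k\in C_c^\infty(-6,6)$, with $k=0$ on $[-1,1]$ and $k(s)=1$ for $2\le|s|\le5$;
- $\chi\in C_c^\infty(-5,5)$, with $\chi=1$ on $[-4,4]$;
- an odd $g\in C_c^\infty(-1,1)$, with $\int_0^1g=1$.

Let $y_0$ be the cylinder with $\mathrm{II}_{y_0}=k(x_1)\,e_1\otimes e_1$ that equals $\iota$ near $\Gamma$. Let $n_0$ be its normal on the flat band $\{|x_1|\le1\}$. For a small $\mu>0$, put
$$f=\partial_1^4y_0+\mu\,\chi(x_1)g''(x_2)\,n_0,\qquad\Lambda(y)=\int\chi g''\,y\cdot n_0=\int\chi g\,\partial_{22}y\cdot n_0 .$$
Then $\int f=0$, $\Lambda(y_0)=0$ and $(f,y)=(D^2y_0,D^2y)+\mu\Lambda(y)$. For every $y\in H^2$ it follows that
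$$E(y)=E(y_0)+\tfrac12\|D^2(y-y_0)\|_2^2-\mu\Lambda(y). \tag{14}$$

### Stability

Let $y$ be an isometry and $X=D^2(y-y_0)$. We show that
$$|\Lambda(y)|\le C\|X\|_2^2 .$$
By (14), this proves (1) once $\mu$ is fixed small enough.

Proposition 6 approximates $y$ in $H^1$ by piecewise conical isometries with no larger Hessian norm. These converge strongly in $H^2$, so we may assume that $y$ is piecewise conical. Since $|\Lambda(y)|\lesssim\|X\|_2$, we may also assume that $\|X\|_2$ is small.

We have $|\partial_{11}y||\partial_{22}y|=|\partial_{12}y|^2$. Distinguishing the cases $|X|\le\frac12$ and $|X|>\frac12$, we find
$$|\partial_{22}y|\le2|X|^2\quad\text{where }k=1. \tag{15}$$

Each of the rectangles $\{\frac52<\pm x_1<\frac72\}$ contains a point, interior to a cell, with $|X|\le\frac1{10}$. There $|\partial_{12}y|\le\frac19|\partial_{11}y|$ and $\partial_{11}y\neq0$. The ruling through this point therefore runs from the bottom side to the top side within $\{2<\pm x_1<4\}$.

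Between these two rulings, $\chi=1$ and every ruling joins bottom to top. The integral of $g(x_2)$ along each such ruling is zero. Integrate over each cell in polar coordinates, or in Cartesian coordinates for a strip. The product of $D^2y$ and the area element is constant along rulings, so this region contributes nothing to $\Lambda(y)$. On the rest of the support of $\chi$, (15) applies. This proves the claim.

### The cone

Use polar coordinates $(r,\phi)$ about the origin. Let $\mathcal X$ be the space of smooth $2\pi$-periodic functions $v$ for which $v''+v$ is supported in $\{|\cos\phi|<\frac12\}$. Put
$$q(v)=\int_0^{2\pi}(v^2-v'^2)\,d\phi,\qquad l(v)=\int_0^{2\pi}(v''+v)\frac{\cos^2\phi}{\sin\phi}\,d\phi .$$
Since $D^2(rv)=r^{-1}(v''+v)\,e_\phi\otimes e_\phi$, we have $\int_\Omega\chi g\,\partial_{22}(rv)=l(v)$.

The functional $l$ is nonzero on $\mathcal X$. Indeed, $l(v)=2\int v/\sin^3\phi$ for $v$ supported in $(\frac\pi3,\frac{2\pi}3)$.

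The form $q$ takes both signs on $\mathcal X$. For distinct $\phi_1,\phi_2\in(\frac\pi3,\frac{2\pi}3)$,
$$q\big(|\sin(\phi-\phi_1)|\pm|\sin(\phi-\phi_2)|\big)=\pm8|\sin(\phi_1-\phi_2)|,$$
and fine mollifications of these functions lie in $\mathcal X$. After perturbing and rescaling, we obtain $v_\pm\in\mathcal X$ with $l(v_\pm)=1$ and $\pm q(v_\pm)>0$.

For $v$ on the segment $[v_-,v_+]$ and small $a>0$, define $\beta$ and $\gamma$ by $\beta(0)=0$ and
$$\beta'=\frac{\sqrt{1-a^2v^2-a^2v'^2}}{1-a^2v^2},\qquad\gamma=\big(\sqrt{1-a^2v^2}\cos\beta,\ \sqrt{1-a^2v^2}\sin\beta,\ av\big).$$
Then $|\gamma|=|\gamma'|=1$ and $\beta(2\pi)=2\pi+\frac12a^2q(v)+O(a^4)$. By the intermediate value theorem, we can choose $v$ on the segment with $\beta(2\pi)=2\pi$. The cone $r\gamma(\phi)$ then has gradient in $\mathbb S$ away from the origin.

The vector $\gamma''+\gamma$ is parallel to $\gamma\times\gamma'=e_3+O(a)$, and its third component is $a(v''+v)$. So the cone is affine on the two sectors $\{|\cos\phi|\ge\frac12\}$.

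Replace $y_0$ on its flat band by this cone, placed in the frame of the band. Reattach the two outer parts by rigid motions, which are within $O(a)$ of the identity. A further such motion of the whole sheet restores the boundary condition. The resulting map $y_a\in W^{2,1}$ is smooth with $\nabla y_a\in\mathbb S$ away from the origin, and
$$|\nabla(y_a-y_0)|\lesssim a,\qquad|D^2(y_a-y_0)|\lesssim a/|x|,\qquad\Lambda(y_a)=a+O(a^2). \tag{16}$$

### Proof of (a)

By (12), every $w\in V_h$ with bounded $\|\nabla\nabla_hw\|_2$ satisfies
$$E_h(w)=E(y_0)+\tfrac12\|\nabla\nabla_hw-D^2y_0\|_2^2-\mu\Lambda(w)+O(h). \tag{17}$$

Take $w=I_hy_a\in\mathcal A_h$, with $a\lesssim1/|\log h|$. If the origin is a vertex, assign to it any limit value of $\nabla y_a$. Apply (13) to $y_a-y_0$, with $k=1$ on the $O(1)$ triangles within distance $h$ of the origin and with $k=2$ elsewhere. With (16), this gives
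$$E_h(w)\le E(y_0)+C_2a^2|\log h|-\mu a+Ch .$$
The choice $a=\mu/(2C_2|\log h|)$ proves the energy bound.

For a discrete minimizer, (17) now forces $\Lambda(y_h-y_0)\gtrsim1/|\log h|$. Hence $\|y_h-y_0\|_1\gtrsim1/|\log h|$.

### Proof of (b)

Let $\zeta$ be smooth, with $\zeta=0$ on $[0,\frac12]$ and $\zeta=1$ on $[1,\infty)$. Put
$$y=y_a+tx_3\big(n_0+\zeta(|x|/t)(n(\nabla y_a)-n_0)\big).$$
Outside $B_t$, we have $\operatorname{dist}(\nabla_ty,SO(3))\le t|x_3||D^2y_a|$. Inside $B_t$, this distance is $\lesssim a$. Since $D^2y_0=0$ on $B_t$,
$$E^t(y)\le E(y_0)+\tfrac12\int_{\Omega\setminus B_t}|D^2(y_a-y_0)|^2+Ca^2-\mu\Lambda(y_a)\le E(y_0)+Ca^2|\log t|-\mu a .$$
Optimize in $a$ as before.

### Proof of (c)

Translate $y_a$ so that $y_a(0)=y_0(0)$, and let $y=y_0+\zeta(|x|/\varepsilon)(y_a-y_0)$. Take $a$ to be a small multiple of $1/|\log\varepsilon|$. Then $y$ satisfies the hypotheses of Theorem 1 with a fixed $M$, and (14) gives $E(y)\le\min E-c/|\log\varepsilon|$.

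Any isometry $u$ with $\|D^2u\|_2\le\|D^2y\|_2$ satisfies $\min E\le E(u)\le E(y)+C\|u-y\|_2$. So $\|u-y\|_2\gtrsim1/|\log\varepsilon|$. ∎

**Remark.** The smooth minimizer $y_0$ has no Lagrange multiplier, even in $L^1$. Suppose a symmetric $S\in L^1$ satisfied (2) for smooth $v\in H^2_\Gamma$. By approximation, $v=y_a-y_0$ would satisfy $(S,\nabla y_0^T\nabla v)=\mu\Lambda(v)$. The left side is $O(a^2)$, because $2\operatorname{sym}(\nabla y_0^T\nabla v)=-\nabla v^T\nabla v$. The right side is $\mu a+O(a^2)$, a contradiction.

## 6. Proof of Theorem 5

The proof needs no inf-sup condition. Let $w\in\mathcal A_h$ and $e=w-y\in H^2_\Gamma$, with $\|e\|_{H^2}\le1$. Put $d=\|\nabla\nabla_hw-D^2y\|_2$ and $v=w-I_hy$. Norm equivalence and (13) give
$$\|v\|_{H^2}+\|e\|_{H^2}\lesssim d+h,\qquad d\lesssim\|e\|_{H^2}+h .$$

Let $G=\nabla w^T\nabla w-I$, and split it as
$$G=\big(\nabla I_hy^T\nabla I_hy-I\big)+\big(2\operatorname{sym}(\nabla I_hy^T\nabla v)+\nabla v^T\nabla v\big).$$
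The first bracket is $O(h^2)$ in $L^1$. The second is continuous and piecewise polynomial, and it vanishes at the vertices. Its $L^1$ norm is therefore at most $Ch$ times that of its gradient, which is $\lesssim\|v\|_{H^2}$. Thus
$$\|G\|_1\lesssim h(d+h). \tag{18}$$

Use (2) with test function $e$, together with $G=2\operatorname{sym}(\nabla y^T\nabla e)+\nabla e^T\nabla e$. This gives the identity
$$E_h(w)-E(y)=\tfrac12d^2+\tfrac12(S,\nabla e^T\nabla e)-\tfrac12(S,G)+(D^2y,\nabla\nabla_hw-D^2w). \tag{19}$$
By (12) and (18), the last two terms are $O(h(d+h))$. In particular $E_h(I_hy)=E(y)+O(h^2)$. So $E_h(w)\le E_h(I_hy)$ implies
$$d^2+(S,\nabla e^T\nabla e)\le Ch(d+h). \tag{20}$$

Suppose the $H^2$ estimate fails. Then there is a sequence satisfying (20) with $h\to0$, $\|e\|_{H^2}\to0$ and $d/h\to\infty$. Along a subsequence, $e/d$ converges to some $v_*\in H^2_\Gamma$, weakly in $H^2$ and strongly in $H^1$.

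The fields $(\nabla\nabla_hw-D^2w)/d$ are bounded in $L^2$ and have mean zero on each triangle. They therefore tend weakly to zero. Hence $D^2v_*$ is the weak limit of the unit vectors $(\nabla\nabla_hw-D^2y)/d$, and $\|D^2v_*\|_2\le1$.

Dividing (18) by $d$ gives $\operatorname{sym}(\nabla y^T\nabla v_*)=0$. Dividing (20) by $d^2$ gives
$$1+(S,\nabla v_*^T\nabla v_*)\le0 .$$
So $v_*\neq0$ and $\|D^2v_*\|_2^2+(S,\nabla v_*^T\nabla v_*)\le0$, contradicting stability.

The energy estimate now follows from (19). Finally, a minimizer of $E_h$ over $\{w\in\mathcal A_h:\|w-y\|_{H^2}\le r\}$ lies within $Ch<r$ of $y$, so it is a local minimizer. ∎

**Example.** Take a rectangle clamped along its left side, with a load $f(x_1)$ orthogonal to $e_2$. Let $\gamma$ be the minimizing inextensible planar curve for this load, and let $\lambda$ be its Lagrange multiplier, as in [BDS]. Then $y=\gamma(x_1)+x_2e_2$ and $S=\lambda(x_1)\,e_1\otimes e_1$ satisfy (2). For small loads, the stability condition follows from Poincaré's inequality.

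## References

[B13] S. Bartels, Approximation of large bending isometries with discrete Kirchhoff triangles, *SIAM J. Numer. Anal.* 51 (2013), 516–525.

[B19] S. Bartels, Finite element simulation of nonlinear bending models for thin elastic rods and plates, arXiv:1901.09835.

[BBN] S. Bartels, A. Bonito, R. H. Nochetto, Bilayer plates: model reduction, Γ-convergent finite element approximation, and discrete gradient flow, *Comm. Pure Appl. Math.* 70 (2017).

[BDS] S. Bartels, K. Deckelnick, D. Schneider, Quasi-optimal error estimate for the approximation of the elastic flow of inextensible curves, arXiv:2504.03404.

[BKS] S. Bartels, B. Kovács, D. Schneider, Quasi-optimal error estimates for the approximation of stable stationary states of the elastic energy of inextensible curves, arXiv:2509.01287.

[BNN] A. Bonito, R. H. Nochetto, D. Ntogkas, DG approach to large bending plate deformations with isometry constraint, arXiv:1912.03812.

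[BNY] A. Bonito, R. H. Nochetto, S. Yang, Γ-convergent LDG method for large bending deformations of bilayer plates, arXiv:2301.03151.

[BP] S. Bartels, C. Palus, Stable gradient flow discretizations for simulating bilayer plate bending with isometry and obstacle constraints, *IMA J. Numer. Anal.* 42 (2022).

[C] P. G. Ciarlet, *The Finite Element Method for Elliptic Problems*, North-Holland, 1978.

[CD] S. Conti, P. Dondl, A logarithmic lower bound for clamped conical sheets, arXiv:2612.00263.

[FJM02] G. Friesecke, R. D. James, S. Müller, A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity, *Comm. Pure Appl. Math.* 55 (2002), 1461–1506.

[FJM06] G. Friesecke, R. D. James, S. Müller, A hierarchy of plate models derived from nonlinear elasticity by Gamma-convergence, *Arch. Ration. Mech. Anal.* 180 (2006), 183–236.

[H] P. Hornung, Approximation of flat $W^{2,2}$ isometric immersions by smooth ones, *Arch. Ration. Mech. Anal.* 199 (2011).

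[K] B. Kirchheim, *Rigidity and Geometry of Microstructures*, Lecture Note 16, MPI Leipzig, 2003.

[KM] B. Keith, F. Marazzato, Proximal Galerkin for the isometry constraint, arXiv:2605.07054.

[P] M. R. Pakzad, On the Sobolev space of isometric immersions, *J. Differential Geom.* 66 (2004).
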